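\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lm}{L^2_{\mathsf m}}
\newcommand{\df}{\mathsf d}
\newcommand{\sL}{\mathscr L}
\newcommand{\sD}{\mathscr D}
\newcommand{\sB}{\mathscr B}
\newcommand{\ff}{\mathbf f}
\newcommand{\one}{\mathbf 1}
\newcommand{\cpl}{\mathrm c}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\paragraph}[1]{\medskip\emph{#1.}\ }
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

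\begin{document}

\title[Locality of non-linear Dirichlet functionals]{Non-linear Dirichlet Functionals:\\ locality as equality in the Markov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-linear Dirichlet functional is strongly local if and only if its Markov inequality is an equality for all pairs of functions in its domain. This is further equivalent to univariate conditions, and to a Lindeberg-type condition on the semigroup or on the resolvent. The result covers all even functionals, all functionals with linear domain, and all functionals differentiable at the origin. In the remaining cases it may fail, but the defect in the Markov inequality of a strongly local functional is always homogeneous of degree one. On linear domains, we show that weak locality is equivalent to equality in the lattice inequality. This settles two questions of Brigati and Dello Schiavo.
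\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Throughout, $(X,\mathfrak A,\mathsf m)$ denotes a $\sigma$-finite measure space for which $\Lm$ is separable. For $\alpha\geq0$ put
\[
h_\alpha(u,v):=u\wedge(v+\alpha),\qquad k_\alpha(u,v):=v\vee(u-\alpha).
\]
A proper convex lower semicontinuous $E\colon\Lm\to(-\infty,\infty]$, with domain $D(E):=\{E<\infty\}$, is a \emph{Dirichlet functional} if it satisfies the \emph{Markov inequality}
\begin{equation}\label{eq:Markov}
\df_\alpha(u,v):=E(u)+E(v)-E\big(h_\alpha(u,v)\big)-E\big(k_\alpha(u,v)\big)\geq0,\qquad u,v\in D(E),\quad\alpha\geq0 .
\end{equation}
We call $\df_\alpha$ the \emph{defect} of $E$. We always assume that $E$ is \emph{grounded}, i.e.\ $E(0)=0$, which is only a normalization once $0\in D(E)$. We say that $E$ is \emph{linearly defined} if $D(E)$ is a linear space.

\paragraph{Markovianity}
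These functionals go back to B\'enilan and Picard~\cite{BP} and to Cipriani and Grillo~\cite{CG}. Their contraction properties were studied by Claus~\cite{Cla}, by Brigati and Hartarsky~\cite{BH}, and by Puchert~\cite{Puc}. The formulation~\eqref{eq:Markov} is that of Brigati and Dello Schiavo. By~\cite[Prop.~4.37, Thm.~4.44]{BDS}, it holds exactly when the resolvent $J_\bullet$ of $\partial E$ is order-preserving and $L^\infty$-non-expansive, and the semigroup $T_\bullet$ then has the same properties.

\paragraph{Locality}
Let $\Phi$ be the set of $1$-Lipschitz maps $\R\to\R$, and write $\varphi_\circ:=\varphi-\varphi(0)$. The following conditions are considered in~\cite{BDS}, after their bilinear counterparts in~\cite[\S I.5]{BouHir}.
\begin{itemize}[leftmargin=3.5em]
\item[$(L_1)$] (\emph{Strong locality}) $E(u+v)=E(u)+E(v)$ whenever $u,v,u+v\in D(E)$ and $(u-c)v=0$ for some $c\in\R$.
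\item[$(L_2^+)$] $\df_{|c|}(u,v)=0$ whenever $u,v\in D(E)$ and $c\in\R$ satisfy $(u-c)v=0$.
\item[$(L_2^-)$] $\df_{|c|}(v,u)=0$ for the same $u,v,c$.
\item[$(\dot L_0)$] $E(|u+\alpha|-\alpha)=E(u)$ for all $u\in D(E)$ and $\alpha\geq0$.
\item[$(\dot L_3)$] $E\big((\varphi_\circ+\psi_\circ)\circ u\big)=E(\varphi_\circ\circ u)+E(\psi_\circ\circ u)$ for all $u\in D(E)$ and all $\varphi,\psi\in\Phi$ with $\varphi\psi=0$, provided that the three terms are finite. (For even $E$ they always are.)
\end{itemize}
\emph{Weak locality} is $(L_1)$ with $c=0$ only.

By~\cite[Thms.~1.2 and~5.13]{BDS}, $(L_1)$ is equivalent to the conjunction of $(L_2^+)$ and $(L_2^-)$, that is, to equality in~\eqref{eq:Markov} for certain special pairs. If $E$ is even, and if $u+v\in D(E)$ for all $u,v\in D(E)$ with $uv=0$ (the \emph{zero-product-cone} property), then $(L_1)$ is also equivalent to $(\dot L_0)$ and to $(\dot L_3)$. Two questions are left open in~\cite[Rmk.~5.16(c),(d)]{BDS}:
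\begin{enumerate}[(Q1),leftmargin=3.5em]
\item Can the zero-product-cone property be dropped?
\item If $E$ is not even, does one of $(L_2^\pm)$ alone imply $(L_1)$?
\end{enumerate}

\subsection{Main results}
We answer both questions by proving that locality forces equality in~\eqref{eq:Markov} for \emph{all} pairs.

\subsubsection{Strong locality}
Consider the further conditions:
\begin{itemize}[leftmargin=3.5em]
\item[$(\dot L_2)$] $E(u)=E(u\wedge\alpha)+E\big((u-\alpha)_+\big)=E\big(u\vee(-\alpha)\big)+E\big(-(u+\alpha)_-\big)$ for all $u\in D(E)$ and $\alpha\geq0$.
\item[$(L_4)$] $\df_\alpha(u,v)=0$ for all $u,v\in D(E)$ and $\alpha\geq0$.
\item[$(L_5)$] $E(z+\varphi\circ g)+E(z-\varphi\circ g)=E(z+g)+E(z-g)$ whenever $z\pm g\in D(E)$ and $\varphi\in\Phi$ satisfies $\varphi(0)=0$ and $|\varphi'|=1$ a.e.
\end{itemize}
Call $(f,g,w)\in D(E)\times D(E)\times\Lm$ an \emph{$\alpha$-contact triple} if
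\[
f\leq g+\alpha,\qquad w\geq0,\qquad (f-g-\alpha)w=0,
\]
and the functions $s\mapsto E(f+sw)$ and $s\mapsto E(g+sw)$ are finite near $0$ and differentiable at $0$. We say that a family of operators $B_\bullet$ satisfies the \emph{Lindeberg condition at level $\alpha$} if, for every such triple,
\begin{equation}\label{eq:Lindeberg}
\lim_{t\downarrow0}\frac1t\int_X\big(B_t(g)+\alpha-B_t(f)\big)\,w\,d\mathsf m=0 .
\end{equation}
We write $(L_T)$, resp.\ $(L_J)$, for this condition on $T_\bullet$, resp.\ $J_\bullet$, at all levels $\alpha\geq0$.

Finally, we say that $E$ is
\begin{itemize}
\item \emph{centred} if for each $u\in D(E)$ there is $\varepsilon>0$ with $-\varepsilon u\in D(E)$;
\item \emph{differentiable at $0$} if there is a linear, possibly discontinuous, functional $\ell$ on the span of $D(E)$ with $\lim_{s\downarrow0}E(su)/s=\ell(u)$ for each $u\in D(E)$.
\end{itemize}
Even functionals and linearly defined functionals are centred. Positively $p$-homogeneous functionals with $p>1$ are differentiable at $0$, whatever their domain.

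\begin{theorem}[Strong locality]\label{t:Strong}
Let $E$ be a grounded Dirichlet functional which is centred or differentiable at~$0$. Then
\[
(L_1),\quad(L_2^+),\quad(L_2^-),\quad(\dot L_3),\quad(L_4),\quad(L_5),\quad(L_T),\quad(L_J)
\]
are all equivalent. Furthermore:
\begin{enumerate}[$(i)$]
\item if $E$ is differentiable at $0$, they are equivalent to $(\dot L_2)$;
\item if $E$ is even, they are equivalent to $(\dot L_0)$, and it suffices to check $(\dot L_0)$ along one sequence of positive numbers $\alpha_n\to0$;
\item if $E$ is even and linearly defined, it suffices to check $(\dot L_0)$ for a single $\alpha>0$.
\end{enumerate}
\end{theorem}

In particular, the answer to (Q1) is affirmative.

\subsubsection{Arbitrary domains}
The answer to (Q2) is affirmative in the setting of Theorem~\ref{t:Strong}, and negative in general. Indeed, for arbitrary grounded Dirichlet functionals each of the implications
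\[
(L_2^+)\implies(L_1),\qquad (L_1)\implies(L_4),\qquad(\dot L_3)\implies(L_1)
\]
fails, see Examples~\ref{e:OneSided}--\ref{e:V}. The next result holds with no assumption on $E$. It shows that every such failure is already visible at first order at the origin.

\begin{theorem}[Homogeneity of the defect]\label{t:Homogeneity}
Let $E$ be any grounded Dirichlet functional. Each of $(L_1)$, $(L_2^+)$, $(L_2^-)$, $(\dot L_3)$ implies $(\dot L_2)$, and $(\dot L_2)$ implies that
\begin{equation}\label{eq:Homogeneity}
\df_{s\alpha}(su,sv)=s\,\df_\alpha(u,v),\qquad u,v\in D(E),\quad\alpha\geq0,\quad s\in[0,1].
\end{equation}
\end{theorem}

\subsubsection{Weak locality}
For weak locality the size of the domain matters even when $E$ is even.

\begin{theorem}[Weak locality]\label{t:Weak}
For a grounded linearly defined Dirichlet functional $E$, the following are equivalent:
\begin{enumerate}[$(i)$]
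\item $E$ is weakly local;
\item $E(u\wedge v)+E(u\vee v)=E(u)+E(v)$ for all $u,v\in D(E)$;
\item $T_\bullet$, equivalently $J_\bullet$, satisfies the Lindeberg condition at level $0$.
\end{enumerate}
\end{theorem}

Evenness cannot replace linearity of the domain (Example~\ref{e:Huber}). Although the conclusion concerns $\alpha=0$ only, it fails if~\eqref{eq:Markov} is assumed for $\alpha=0$ only (Example~\ref{e:Min}).

\subsubsection{Earlier work and method}
For quadratic functionals, $(L_4)$ follows from $(\dot L_0)$ by the parallelogram identity. Local $2$-homogeneous functionals are studied by Brigati~\cite{Bri}. For regular strongly local $p$-energy forms satisfying Clarkson's inequalities, $(L_4)$ for continuous compactly supported functions follows from the energy measures constructed by Sasaya~\cite{Sas}; see also Kajino and Shimizu~\cite{KS}. Here we assume neither homogeneity, nor uniform convexity, nor a topology on $X$, and we do not construct energy measures on $X$.

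Our main tool is Lemma~\ref{l:Stability}: while $E$ is only lower semicontinuous, certain alternating sums of four values of $E$ are continuous under uniform convergence. We apply it after composing with maps whose slope oscillates rapidly between two values. Two positive slopes give Theorem~\ref{t:Homogeneity}, and the slopes $\pm1$ give the vanishing of the defect. Composition with fine triangular waves is a known way of localizing an energy, used in particular in~\cite{Sas}. Condition $(\dot L_2)$ is a non-homogeneous form of Visintin's generalized coarea formula~\cite{Vis}. Other borrowed ideas are credited where they appear.

\section{The defect}\label{s:Defect}
From now on, $E$ is a grounded Dirichlet functional. So is its \emph{reflection} $\hat E(u):=E(-u)$, whose defect at $(-u,-v)$ is $\df_\alpha(v,u)$. We use the B\'enilan--Picard inequality, see~\cite[Thm.~2.39]{Cla} or~\cite[Prop.~4.17]{BDS}: for every non-decreasing $\psi\in\Phi$ with $\psi(0)=0$,
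\begin{equation}\label{eq:BP}
E\big(u-\psi\circ(u-v)\big)+E\big(v+\psi\circ(u-v)\big)\leq E(u)+E(v),\qquad u,v\in\Lm .
\end{equation}

\subsection{Adjoining the constants}
We first remove the parameter $\alpha$ by adding a cemetery point. In finite dimension this is the passage from $\mathrm L^\natural$-convex to $\mathrm L$-convex functions in~\cite{Mur}.

Adjoin an atom $*$ to $X$, and let $\sL$ be the space of classes of functions $f$ on $X\sqcup\{*\}$ with $f_\circ:=f|_X-f(*)\in\Lm$. This is a vector lattice containing the constants and stable under composition with Lipschitz maps. We identify $\Lm$ with $\{f\in\sL:f(*)=0\}$, and set
\[
E(f):=E(f_\circ),\qquad \sD:=\{f\in\sL:E(f)<\infty\}=D(E)+\R .
\]
For $u,v\in\sD$ define
\[
\df(u,v):=E(u)+E(v)-E(u\wedge v)-E(u\vee v).
\]
If $u,v\in D(E)$ and $\alpha\geq0$, then $\df(u,v+\alpha)=\df_\alpha(u,v)$. Every pair in $\sD$ has this form, up to its order and to a common additive constant. Hence~\eqref{eq:Markov} says that $\df\geq0$, i.e.\ that $E$ is \emph{submodular} on $\sL$, and in particular $\sD$ is a lattice. Likewise, $(L_4)$ says that $\df\equiv0$, and $(\dot L_2)$ says that
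\begin{equation}\label{eq:Coarea}
E(f)=E(f\wedge t)+E(f\vee t),\qquad f\in\sD,\quad t\in\R .
\end{equation}

We call $\sB\subset\sL$ \emph{bounded} if both $\|f_\circ\|_{\Lm}$ and $E(f)$ are bounded above on $\sB$. Since $E$ has a continuous affine minorant, $|E|$ is then bounded on $\sB$. Finite unions and convex hulls of bounded sets are bounded. If $\sB$ is bounded, then so is $\sB+\R$, and by submodularity so is $\{F\vee G:F,G\in\sB\}$.

\subsection{Continuity properties}
The next proof combines~\eqref{eq:BP} with lower semicontinuity, as is done for truncations in~\cite[\S3.6]{Cla} and~\cite[Prop.~4.39, Cor.~4.41]{BDS}.

\begin{lemma}[Continuity along compositions]\label{l:Continuity}
Let $z\pm g\in\sD$. Then $\{z+\varphi\circ g:\varphi\in\Phi\}$ is bounded. If $\varphi_n,\varphi\in\Phi$ and $\varphi_n'\to\varphi'$ a.e., then $E(z+\varphi_n\circ g)\to E(z+\varphi\circ g)$.
\end{lemma}

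Choosing $z=g=f/2$, the lemma applies to $\varphi\circ f$ for $f\in\sD$ and non-decreasing $\varphi\in\Phi$. Choosing $z=0$, it applies to $\varphi\circ f$ for all $\varphi\in\Phi$ if $\pm f\in\sD$.

\begin{proof}
Subtracting constants, we may assume that $z,g\in\Lm$ and that all the maps vanish at $0$. For Borel $\theta\colon\R\to[-1,1]$ set $e(\theta):=E\big(z+\int_0^g\theta\big)$. By dominated convergence, $e$ is lower semicontinuous along a.e.\ convergent sequences.

If $0\leq\zeta\leq\theta_1-\theta_0$, there is a non-decreasing $\psi\in\Phi$ with $\int_0^t\zeta=\psi\big(\int_0^t(\theta_1-\theta_0)\big)$ for all $t$. Thus~\eqref{eq:BP} gives
\begin{equation}\label{eq:Exchange}
e(\theta_0+\zeta)+e(\theta_1-\zeta)\leq e(\theta_0)+e(\theta_1).
\end{equation}
In particular $e(\theta)+e(-\theta)\leq e(1)+e(-1)$. This proves boundedness, since $e$ is bounded below.

Now let $\theta_n\to\theta$ a.e. Apply~\eqref{eq:Exchange} with $(\theta_0,\theta_1,\zeta)$ equal to $\big(\theta,1,(\theta_n-\theta)_+\big)$ and to $\big(-1,\theta\vee\theta_n,(\theta-\theta_n)_+\big)$. Adding the two inequalities,
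\[
e(\theta_n)-e(\theta)\leq\big[e(1)-e\big(1-(\theta_n-\theta)_+\big)\big]+\big[e(-1)-e\big(-1+(\theta-\theta_n)_+\big)\big].
\]
Both brackets have non-positive limit superior by lower semicontinuity.
\end{proof}

\subsection{Rectangles}
A \emph{cut-off} is a function $\lambda\in\sL$ with $0\leq\lambda\leq1$.

\begin{definition}[Rectangles, separated pairs]
A \emph{$\lambda$-rectangle} is a family $\ff=(f_{ij})_{i,j\in\{0,1\}}$ in $\sL$ such that $f_{i0}=f_{i1}$ on $\{\lambda>0\}$ and $f_{0j}=f_{1j}$ on $\{\lambda<1\}$ for all $i,j$. If its \emph{vertices} $f_{ij}$ lie in $\sD$, we set
\[
Q(\ff):=\sum_{i,j}(-1)^{i+j}E(f_{ij}).
\]
A pair $(u,v)$ is \emph{$\lambda$-separated} if $u\leq v$ on $\{\lambda>0\}$ and $u\geq v$ on $\{\lambda<1\}$.
\end{definition}

A $\lambda$-separated pair defines the $\lambda$-rectangle $f_{00}=u$, $f_{01}=u\wedge v$, $f_{10}=u\vee v$, $f_{11}=v$. It satisfies $Q(s\ff)=\df(su,sv)$ for every $s\in\R$ with $su,sv\in\sD$. If $\ff$ is a $\lambda$-rectangle and $\varphi$ is Lipschitz, monotone or not, then $\varphi\circ\ff$ is a $\lambda$-rectangle.

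\begin{lemma}[Separation]\label{l:Separation}
Let $u,v\in\sD$, $z:=\frac12(u+v)$, and $g:=\frac12(u-v)$. For $\eta\in(0,1)$ set
\[
g^\eta:=(1-\eta)\sgn(g)(|g|-\eta)_+,\qquad u^\eta:=z+g^\eta,\qquad v^\eta:=z-g^\eta,\qquad\lambda:=1\wedge\frac{(\eta-g)_+}{2\eta},
\]
and $\sigma:=2\eta^2$. Then $(u^\eta,v^\eta)$ is $\lambda$-separated, and each vertex $f$ of its rectangle satisfies $f\pm\sigma\lambda\in\sD$. If $s\in\R$ and $su,sv\in\sD$, then $sf\in\sD$, and $\df(su^\eta,sv^\eta)\to\df(su,sv)$ as $\eta\downarrow0$.
\end{lemma}

\begin{proof}
We have $\{\lambda>0\}=\{g<\eta\}$ and $\{\lambda<1\}=\{g>-\eta\}$, so the pair is separated. The vertices are $z\pm g^\eta$ and $z\pm|g^\eta|$. As functions of $g$, the maps $g^\eta$ and $|g^\eta|$ are $(1-\eta)$-Lipschitz, and $\sigma\lambda$ is $\eta$-Lipschitz. The assertions follow from Lemma~\ref{l:Continuity} for $(z,g)$ and for $(sz,sg)$.
\end{proof}

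\begin{lemma}[Stability]\label{l:Stability}
Let $\ff^n$ and $\ff$ be $\lambda$-rectangles with $f^n_{ij}\to f_{ij}$ uniformly on $X\sqcup\{*\}$. Assume that, for some $\sigma>0$, all the functions $f^n_{ij}\pm\sigma\lambda$ and $f_{ij}\pm\sigma\lambda$ lie in one bounded set $\sB$. Then $Q(\ff^n)\to Q(\ff)$.
\end{lemma}

\begin{proof}
We may assume that $\sB=\sB+\R$. Let $\sB'\supset\sB$ be the convex hull of $\{F\vee G:F,G\in\sB\}$, and let $M:=\sup_{\sB'}|E|$. If $F\pm\sigma\lambda\in\sB'$, then convexity gives
\begin{equation}\label{eq:Lipschitz}
|E(F\pm\delta\lambda)-E(F)|\leq2M\delta/\sigma,\qquad0\leq\delta\leq\sigma .
\end{equation}

\paragraph{Claim}
Let $F\pm\sigma\lambda,G\pm\sigma\lambda\in\sB$, with $F=G$ on $\{\lambda>0\}$. Let $|w|\leq\delta\lambda$ with $\delta\leq\sigma$, and assume that $F+w,G+w\in\sD$. Then
\begin{equation}\label{eq:Transfer}
\big|[E(F+w)-E(F)]-[E(G+w)-E(G)]\big|\leq8M\delta/\sigma .
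\end{equation}

Suppose first that $F\leq G$, allowing $\sB'$ in place of $\sB$. The infimum and supremum of the pair $(F+\delta\lambda,G+w)$ are $F+w$ and $G+\delta\lambda$. Those of the pair $(F+w,G-\delta\lambda)$ are $F-\delta\lambda$ and $G+w$. By submodularity,
\[
E(F-\delta\lambda)-E(G-\delta\lambda)\leq E(F+w)-E(G+w)\leq E(F+\delta\lambda)-E(G+\delta\lambda).
\]
By~\eqref{eq:Lipschitz}, this gives~\eqref{eq:Transfer} with $4$ in place of $8$. The general case follows by comparing both $F$ and $G$ with $F\vee G$.

\paragraph{Conclusion}
Let $n$ be so large that $\delta:=\max_{i,j}\|f^n_{ij}-f_{ij}\|_\infty\leq\sigma$, and set
\[
\tilde f_{ij}:=\big(f^n_{ij}\vee(f_{ij}-\delta\lambda)\big)\wedge(f_{ij}+\delta\lambda)\in\sD,\qquad\tilde Q:=\sum_{i,j}(-1)^{i+j}E(\tilde f_{ij}).
\]
We have $|\tilde f_{ij}-f_{ij}|\leq\delta\lambda$. Thus $\tilde f_{ij}-f_{ij}$ vanishes outside $\{\lambda>0\}$, and so it does not depend on $j$. The Claim with $(F,G)=(f_{i0},f_{i1})$, for $i=0,1$, gives $|\tilde Q-Q(\ff)|\leq16M\delta/\sigma$.

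Similarly $|\tilde f_{ij}-f^n_{ij}|\leq\delta(1-\lambda)$, so $\tilde f_{ij}-f^n_{ij}$ does not depend on $i$. Since $\sB=\sB+\R$, the Claim applies to the cut-off $1-\lambda$ and to $(F,G)=(f^n_{0j},f^n_{1j})$. It gives $|\tilde Q-Q(\ff^n)|\leq16M\delta/\sigma$. Since $\delta\to0$ as $n\to\infty$, the proof is complete.
\end{proof}

For $p>0$, let $\tau_p(t):=\dist(t,p\Z)$ be the triangular wave of period $p$. Its slope is $1$ on the set $U_p:=\bigcup_{j\in\Z}[jp,(j+\frac12)p)$ and $-1$ on the complement $U_p^\cpl$.

\begin{corollary}\label{c:Waves}
Let $\ff$ be a $\lambda$-rectangle with $\pm2f_{ij}\in\sD$ for all $i,j$, and assume that $\pm2\sigma\lambda\in\sD$ for some $\sigma>0$. Then $Q(\tau_p\circ\ff)\to0$ as $p\downarrow0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:Continuity}, the functions $2\tau_p\circ f_{ij}$ form a bounded set. Hence so do their midpoints with $\pm2\sigma\lambda$. Since $\tau_p\to0$ uniformly, Lemma~\ref{l:Stability} applies with the zero rectangle as limit.
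\end{proof}

\section{Semigroups and resolvents}
The Lindeberg condition detects the defect with no further assumption on $E$.

\begin{proposition}[Defect and Lindeberg condition]\label{p:Lindeberg}
Fix $\alpha\geq0$, and let $B_\bullet$ be $T_\bullet$ or $J_\bullet$. Then $\df_\alpha\equiv0$ if and only if $B_\bullet$ satisfies the Lindeberg condition at level $\alpha$.
\end{proposition}

\begin{proof}
For $f\in D(E)$ we have $B_t(f)\to f$ as $t\downarrow0$, and
\[
\tfrac12\|B_t(f)-y\|^2-\tfrac12\|f-y\|^2\leq t\big(E(y)-E(B_t(f))\big),\qquad y\in\Lm,\quad t>0 .
\]
For $T_t$ this is the integrated evolution variational inequality, see~\cite[Thm.~4.0.4]{AGS} and~\cite[\S3.2.2]{BDS}. For $J_t$ it follows from $f-J_t(f)\in t\,\partial E(J_t(f))$. Choosing $y=f+sw$ and using lower semicontinuity,
\[
\limsup_{t\downarrow0}\frac st\langle f-B_t(f),w\rangle\leq E(f+sw)-E(f),\qquad s\in\R .
\]
Hence $t^{-1}\langle f-B_t(f),w\rangle$ converges to the two-sided derivative $\partial_wE(f)$ whenever the latter exists. For an $\alpha$-contact triple we have $\alpha w=(f-g)w$, so the limit in~\eqref{eq:Lindeberg} exists and equals $\partial_wE(f)-\partial_wE(g)$.

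For such a triple and small $s>0$,
\[
\df_\alpha(f+sw,g)=[E(f+sw)-E(f)]-[E(g+sw)-E(g)].
\]
Thus $\df_\alpha\equiv0$ implies~\eqref{eq:Lindeberg}.

Conversely, let $u,v\in D(E)$, and set $w:=(u-v-\alpha)_+$, $f_s:=h_\alpha(u,v)+sw$, and $g_s:=v+sw$. Then $f_1=u$ and $g_1=k_\alpha(u,v)$. The functions $s\mapsto E(f_s)$ and $s\mapsto E(g_s)$ are finite, convex, and lower semicontinuous on $[0,1]$, hence absolutely continuous. Since $f_s-g_s=(u-v)\wedge\alpha$, the triple $(f_s,g_s,w)$ is an $\alpha$-contact triple for a.e.\ $s\in(0,1)$. Under the Lindeberg condition we conclude that
\[
\df_\alpha(u,v)=\int_0^1\big(\partial_wE(f_s)-\partial_wE(g_s)\big)\,ds=0 .\qedhere
\]
\end{proof}

\section{Strong locality}

\subsection{Level measures}
For $f\in\sD$ and a Borel set $B\subset\R$, let
\[
f_B:=\int_0^f\one_B(t)\,dt .
\]
By Lemma~\ref{l:Continuity}, the functions $f_B$ form a bounded set, and $E(f_{B_n})\to E(f_B)$ if $\one_{B_n}\to\one_B$ a.e. The next lemma is analogous to the absolute continuity of the image of an energy measure in the bilinear theory, see~\cite[Thm.~I.5.2.3]{BouHir}.

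\begin{lemma}[Level measures]\label{l:Measure}
Assume $(\dot L_2)$ and let $f\in\sD$. Then $\nu_f(B):=E(f_B)$ is a finite signed measure on $\R$, absolutely continuous with respect to Lebesgue measure. If $s\neq0$ and $sf\in\sD$, then
\begin{equation}\label{eq:Half}
\lim_{p\downarrow0}E(sf_{U_p})=\lim_{p\downarrow0}E(sf_{U_p^\cpl})=\tfrac12E(sf).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t\in\R$ and let $t':=\int_0^t\one_B$. Up to additive constants, $f_B\wedge t'$ and $f_B\vee t'$ equal $f_{B\cap(-\infty,t]}$ and $f_{B\cap(t,\infty)}$. Repeated use of~\eqref{eq:Coarea} therefore gives $\nu_f(B)=\nu_f(B\cap U)+\nu_f(B\setminus U)$ for every finite union of intervals $U$. The characteristic function of any Borel set is an a.e.\ limit of those of such unions, so the identity extends to all Borel $U$ by continuity. Countable additivity also follows by continuity. If $B$ is negligible, then $f_B=0$.

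Finally, $sf_B=(sf)_{sB}$, and $\one_{sU_p}\to\frac12$ weakly$^*$ in $L^\infty(\R)$. Applying the first part to $sf$ proves~\eqref{eq:Half}.
\end{proof}

We next extract from the locality conditions the two facts that we need. As observed in the proof of~\cite[Thm.~5.13]{BDS}, if $(u-c)v=0$ with $c\geq0$, then $h_c(u,v)=h_c(u+v,0)$ and $k_c(u,v)=k_c(u+v,0)$. This is checked separately on $\{v=0\}$ and on $\{u=c\}$. If also $u,v,u+v\in D(E)$, it follows that
\begin{equation}\label{eq:Additivity}
E(u+v)-E(u)-E(v)=\df_c(u+v,0)-\df_c(u,v).
\end{equation}

\begin{lemma}\label{l:Reduction}
Each of $(L_1)$, $(L_2^+)$, $(\dot L_3)$ implies $(\dot L_2)$, as well as
\begin{equation}\label{eq:Sawtooth}
E(\tau_p\circ f)=E(f_{U_p})+E(-f_{U_p^\cpl})\qquad\text{for all }p>0\text{ and all }f\text{ with }\pm f\in D(E).
\end{equation}
\end{lemma}

\begin{proof}
If $\varphi\psi=0$, we may assume by symmetry that $\psi(0)=0$. The identity in $(\dot L_3)$ is then an instance of $(L_1)$ with $c=-\varphi(0)$. Thus $(L_1)$ implies $(\dot L_3)$. In turn, $(\dot L_3)$ with $\varphi(r)=(r-t)\wedge0$ and $\psi(r)=(r-t)_+$ gives~\eqref{eq:Coarea}, that is, $(\dot L_2)$.

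\paragraph{$(L_2^+)\implies(\dot L_2)$}
The first identity in $(\dot L_2)$ is $(L_2^+)$ with $v=0$. For the second one, fix $f\in D(E)$ and write $e(B):=E(f_{-B})$ for $B\subset[0,\infty)$.

Let $A,B,C$ be non-overlapping intervals in $[0,\infty)$, listed from left to right, with $|B|=2|A|$. Set $u:=f_{-A}$ and $v:=f_{-(B\cup C)}$. Then $(u+|A|)v=0$ and $(u-v-|A|)_+=-f_{-C}$. Hence $h_{|A|}(u,v)=f_{-(A\cup C)}$ and $k_{|A|}(u,v)=f_{-B}$, and $(L_2^+)$ reads
\[
e(B\cup C)-e(B)=e(A\cup C)-e(A).
\]
Fix $0<2s\leq r\leq\infty$, and let $C:=[2s,r)$ and $B_j:=[2^{-j}s,2^{1-j}s)$. By the last identity, $e(B_j\cup C)-e(B_j)$ does not depend on $j\geq0$. It tends to $e(C)$ as $j\to\infty$. Therefore
\[
e([s,r))=e([s,2s))+e([2s,r)).
\]
For $\alpha\geq2s$, the difference $e([s,\infty))-e([s,\alpha))$ is thus unchanged when $s$ is doubled. Taking $s=2^{-n}\alpha$ and letting $n\to\infty$, we obtain
\[
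e([0,\infty))=e([0,\alpha))+e([\alpha,\infty)).
\]
Add $E(f_+)$ to both sides, and apply the first identity in $(\dot L_2)$ at level $0$ to $f$ and to $f\vee(-\alpha)$. This gives the second identity.

\paragraph{Proof of~\eqref{eq:Sawtooth}}
By~\eqref{eq:Additivity}, $(L_2^+)$ implies $(L_1)$ for $c\geq0$. It therefore suffices to use identities which are instances both of $(\dot L_3)$ and of $(L_1)$ with $c\geq0$. All the functions below lie in $D(E)$ by Lemma~\ref{l:Continuity}.

Let $I_j$ and $I_j'$ be the left and right halves of $[jp,(j+1)p)$, and set $\tau^j:=\tau_p\one_{I_j\cup I_j'}$. Then $\tau^j\circ f=f_{I_j}-f_{I_j'}$. For $j\geq0$ we have $f_{I_j}=p/2$ wherever $f_{I_j'}\neq0$. For $j<0$ we have $-f_{I_j'}=p/2$ wherever $f_{I_j}\neq0$. Since the $\tau^j$ vanish at $0$ and have zero pairwise products, additivity with $c=0$ and then with $c=p/2$ yields
\[
E\Big(\sum_{|j|\leq N}\tau^j\circ f\Big)=\sum_{|j|\leq N}\big(E(f_{I_j})+E(-f_{I_j'})\big).
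\]
Let $N\to\infty$, using Lemma~\ref{l:Continuity} on the left and Lemma~\ref{l:Measure}, for $\pm f$, on the right.
\end{proof}

\subsection{Homogeneity and vanishing of the defect}

\begin{proof}[Proof of Theorem~\ref{t:Homogeneity}]
Reflection exchanges $(L_2^+)$ with $(L_2^-)$ and preserves $(\dot L_2)$. The first assertion thus follows from Lemma~\ref{l:Reduction}.

Assume $(\dot L_2)$. We must show that $q(s):=\df(su,sv)$ is linear on $[0,1]$ for all $u,v\in\sD$. By Lemma~\ref{l:Separation}, we may assume that $(u,v)$ is $\lambda$-separated, with rectangle $\ff$, and that $f\pm\sigma\lambda\in\sD$ for every vertex $f$ and some $\sigma>0$. Fix $0<s<s'\leq1$ and set
\[
\varphi_p(t):=st+(s'-s)\int_0^t\one_{U_p}.
\]
These are increasing bijections in $\Phi$, and $\varphi_p(t)\to\frac{s+s'}2t$ uniformly as $p\downarrow0$.

Let $f$ be a vertex and $F:=\varphi_p\circ f\in\sD$. If $I$ is a component of $U_p$, resp.\ of $U_p^\cpl$, then $F_{\varphi_p(I)}$ equals $s'f_I$, resp.\ $sf_I$. Summing over the components by Lemma~\ref{l:Measure},
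\[
E(\varphi_p\circ f)=E(s'f_{U_p})+E(sf_{U_p^\cpl})\longrightarrow\tfrac12E(s'f)+\tfrac12E(sf).
\]
Hence $Q(\varphi_p\circ\ff)\to\frac12q(s)+\frac12q(s')$.

On the other hand,
\[
\varphi_p\circ f\pm s\sigma\lambda=s(f\pm\sigma\lambda)+(s'-s)f_{U_p}
\]
is a convex combination of $f\pm\sigma\lambda$, $f_{U_p}$, and $0$. The same holds for its limit, with $f/2$ in place of $f_{U_p}$. All these functions lie in one bounded set, so Lemma~\ref{l:Stability} gives $Q(\varphi_p\circ\ff)\to q\big(\frac{s+s'}2\big)$.

Thus $q$ is midpoint affine on $(0,1]$. It is continuous on $[0,1]$, because $E$ is continuous along segments in its domain, and $q(0)=0$. Therefore $q$ is linear.
\end{proof}

\begin{proposition}[Vanishing of the defect]\label{p:Vanishing}
Assume $(\dot L_2)$. If $E$ is differentiable at $0$, or if $E$ is centred and satisfies~\eqref{eq:Sawtooth}, then $(L_4)$ holds.
\end{proposition}

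\begin{proof}
In the first case, divide~\eqref{eq:Homogeneity} by $s$ and let $s\downarrow0$. This gives
\[
\df_\alpha(u,v)=\ell\big(u+v-h_\alpha(u,v)-k_\alpha(u,v)\big)=\ell(0)=0 .
\]

In the second case, let $u,v\in\sD$. By~\eqref{eq:Homogeneity} we may replace $u,v$ by small multiples, and so assume that $\pm2u,\pm2v\in\sD$. Let $u^\eta,v^\eta,\lambda,\sigma$ be as in Lemma~\ref{l:Separation}, and let $\ff$ be the rectangle of $(u^\eta,v^\eta)$. Its vertices satisfy $\pm2f\in\sD$. Moreover $\pm(u-v)\in\sD$ by convexity, and $2\sigma\lambda$ is a $1$-Lipschitz function of $u-v$, so that $\pm2\sigma\lambda\in\sD$.

Subtracting a common constant from the vertices, we may assume that $u^\eta(*)=0$. Choose $p_n\downarrow0$ with $v^\eta(*)\in p_n\Z$. Then $\tau_{p_n}\circ f=\tau_{p_n}\circ f_\circ$ for each vertex $f$. By~\eqref{eq:Sawtooth} and~\eqref{eq:Half} for $f_\circ$, we get $E(\tau_{p_n}\circ f)\to\frac12E(f)+\frac12E(-f)$. Corollary~\ref{c:Waves} now gives
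\[
0=\lim_nQ(\tau_{p_n}\circ\ff)=\tfrac12\df(u^\eta,v^\eta)+\tfrac12\df(-u^\eta,-v^\eta).
\]
Both summands are non-negative, so $\df(u^\eta,v^\eta)=0$. Let $\eta\downarrow0$.
\end{proof}

\subsection{Equivalences}
It remains to determine how many levels are needed in $(\dot L_0)$.

\begin{lemma}[Fold levels]\label{l:Folds}
Let $E$ be even, set $\psi_\alpha(t):=|t+\alpha|-\alpha$, and let $Z$ be the set of $\alpha\geq0$ such that $E(\psi_\alpha\circ u)=E(u)$ for all $u\in D(E)$. If $Z$ accumulates at $0$, or if $E$ is linearly defined and $Z$ contains a positive number, then $Z=[0,\infty)$.
\end{lemma}

\begin{proof}
By evenness, $Z$ is unchanged if $\psi_\alpha$ is replaced by $\chi_\alpha(t):=-\psi_\alpha(-t)=t\wedge(2\alpha-t)$. By Lemma~\ref{l:Continuity}, $Z$ is closed.

Let $0<\alpha\in Z$. Let $W$ be the triangular wave which is the identity on $[-\alpha,\alpha]$ and is symmetric about every odd multiple of $\alpha$. On each bounded interval, $W$ coincides with all sufficiently high iterates of $\chi_\alpha\circ\psi_\alpha$. Thus $E(W\circ u)=E(u)$ on $D(E)$ by Lemma~\ref{l:Continuity}. If $\beta>0$ is an odd multiple of $\alpha$, then $W\circ\psi_\beta=W$, and so $\beta\in Z$. Hence, if $Z$ accumulates at $0$, it is dense in $[0,\infty)$, and so equal to it.

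Now let $E$ be linearly defined, $0<\beta<\alpha\in Z$, and $u\in D(E)$. Set $a:=u\wedge\beta$, $b:=(u-\beta)_+$, and $\gamma(s):=E(sa+b)-E(sa-b)$. For $0\leq s<s'$,
\[
\gamma(s')-\gamma(s)=\df_{(s'-s)\beta}(s'a+b,\,sa-b)\geq0 .
\]
We have $\gamma(0)=0$ by evenness. Since $sa-b=\chi_{s\beta}\circ(sa+b)$, we also have $\gamma(\alpha/\beta)=0$. Hence $\gamma(1)=0$. Thus $\beta\in Z$, and the first case applies.
\end{proof}

Neither assumption can be weakened in the obvious way. On a one-point space, let $E(t)=t^2$ with domain $[-r,r]$. Then $Z\supset\{0\}\cup[r,\infty)$, yet $E$ is not strongly local. With domain $\R$, we have $Z=\{0\}$.

\begin{proof}[Proof of Theorem~\ref{t:Strong}]
By Lemma~\ref{l:Reduction} and Proposition~\ref{p:Vanishing}, each of $(L_1)$, $(L_2^+)$, $(\dot L_3)$ implies $(L_4)$. So does $(L_2^-)$, since reflection preserves both $(L_4)$ and the assumptions on $E$.

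Conversely, $(L_4)$ contains $(L_2^\pm)$ and $(\dot L_2)$. It implies $(L_1)$ by~\eqref{eq:Additivity}, applied to $E$ if $c\geq0$ and to $\hat E$ if $c<0$. We saw in the proof of Lemma~\ref{l:Reduction} that $(L_1)$ implies $(\dot L_3)$. The equivalence of $(L_4)$, $(L_T)$, and $(L_J)$ is Proposition~\ref{p:Lindeberg}.

\paragraph{$(L_4)\iff(L_5)$}
Choosing $\varphi(t)=t\wedge(\alpha-t)$ in $(L_5)$ gives $\df_\alpha(z+g,z-g)=0$. Conversely, assume $(L_4)$, and let $z,g,\varphi$ be as in $(L_5)$. With $v:=z-g$, the grounded Dirichlet functional $F:=E(v+\,\cdot\,)-E(v)$ satisfies $(L_4)$, hence $(\dot L_2)$. For $f:=2g$ and $B:=\{t:\varphi'(t/2)=1\}$ we have $f_B=g+\varphi\circ g$ and $f_{B^\cpl}=g-\varphi\circ g$. Lemma~\ref{l:Measure} for $F$ gives $F(f_B)+F(f_{B^\cpl})=F(f)$, which is the identity in $(L_5)$.

\paragraph{Conclusion}
Assertion $(i)$ follows from Proposition~\ref{p:Vanishing}. For every even Dirichlet functional, $(\dot L_0)$ and $(\dot L_3)$ are equivalent by~\cite[Prop.~5.12]{BDS}. Together with Lemma~\ref{l:Folds}, this proves $(ii)$ and $(iii)$.
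\end{proof}

\subsection{On the necessity of the assumptions}
Finite sets carry the counting measure below. If $\gamma\colon\R\to(-\infty,\infty]$ is proper convex lower semicontinuous, then $u\mapsto\gamma(u_i)$ and $u\mapsto\gamma(u_i-u_j)$ satisfy~\eqref{eq:Markov}. Indeed, the two new arguments of $\gamma$ lie between the old ones and have the same sum. The functionals in the first two examples are sums of such terms.

\begin{example}[One identity does not imply strong locality]\label{e:OneSided}
On $\R^2$, let $E(u):=|u_2|$ with domain $\{u_1\leq0,\ u_1\leq u_2\}$. Let $u,v\in D(E)$ and $(u-c)v=0$. If $u_2v_2\geq0$, then $\df_{|c|}(u,v)=0$, since $|\cdot|$ is affine between $u_2$ and $v_2$. This covers the case $v_2<0$, for then $v_1<0$ and $u_2=c=u_1\leq0$. If $v_2>0$, then $u_2-v_2\leq|c|$, so the second coordinates are unchanged by $(h_{|c|},k_{|c|})$. Thus $(L_2^+)$ holds.

However, $u=(-1,-1)$ and $v=(0,1)$ satisfy $(u+1)v=0$ and $E(u+v)=0\neq2=E(u)+E(v)$. Hence $(L_1)$ fails. The reflection of $E$ satisfies $(L_2^-)$ but not $(L_1)$.
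\end{example}

\begin{example}[Strong locality with non-zero defect]
On $\R^3$, let $E(u):=|u_1-u_2|$ with domain $\{0\leq u_i\leq u_3,\ i=1,2\}$. Let $u,v\in D(E)$ and $(u-c)v=0$. If $v_1>v_2$, then $v_1,v_3>0$, whence $u_1=c=u_3\geq u_2$. By symmetry, $u_1-u_2$ and $v_1-v_2$ never have opposite signs, so $(L_1)$ holds. Yet $\df_0\big((1,0,1),(0,1,1)\big)=2$.
\end{example}

\begin{example}[The univariate condition does not imply locality]\label{e:V}
Let $K$ be the cone of functions in $H^1(-1,1)$ which are non-increasing on $[-1,0]$ and non-decreasing on $[0,1]$. It is stable under $h_\alpha$ and $k_\alpha$, and
\[
E(u):=\int_{-1}^1|u'|^2\,dx+|u(1)-u(-1)|,\qquad D(E):=K,
\]
is a Dirichlet functional. If $u$ and $\varphi_\circ\circ u$ lie in $K$, then $\varphi$ is non-decreasing on the range of $u$. The boundary increments in $(\dot L_3)$ thus have the same sign, and $(\dot L_3)$ holds. But $E(|x|)=2\neq4=E(x_+)+E(x_-)$, so $E$ is not even weakly local.
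\end{example}

\section{Weak locality}
In Theorem~\ref{t:Weak}, $(ii)\implies(i)$ follows from~\eqref{eq:Additivity} with $c=0$, and $(ii)\iff(iii)$ is Proposition~\ref{p:Lindeberg}. It remains to prove $(i)\implies(ii)$.

The functional $E+\hat E$ is even, inherits weak locality, and has the same domain as $E$ and a defect at least as large. We may therefore assume, until the end of the proof, that $E$ is \emph{even, linearly defined, and weakly local}. Then $E\geq0$, and $\sD$ is a vector lattice stable under all Lipschitz compositions.

\subsection{Locality on plateaux}
For $a,y\in D(E)$ set
\[
N_a(y):=E(a+y)-E(a)-E(y).
\]
Let $c>0$ and $a\leq c$, and let $w\in D(E)$ satisfy $w\geq0$ and $(a-c)w=0$. Then $(a+w-c)_+=w$, so that
\begin{equation}\label{eq:NMonotone}
N_a(y)-N_a(y-w)=\df_c(a+y,\,y-w)\geq0 .
\end{equation}

\begin{lemma}[Plateaux]\label{l:Plateau}
Let $c>0$ and $b\in D(E)$. Then $N_a(b)$ has the same value for all $a\in D(E)$ with $a\leq c$ and $(a-c)b=0$.
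\end{lemma}

\begin{proof}
Fix $\eta>0$ and set $y:=\sgn(b)(|b|-\eta)_+$. By Lemma~\ref{l:Continuity}, it suffices to show that $N_a(y)$ does not depend on $a$. Choose Lipschitz functions $\xi_i\colon\R\to[0,1]$, $i\geq1$, with disjoint supports in $[\eta/2,\eta]$, and points $t_i$ with $\xi_i(t_i)=1$. Set
\[
w_i:=c\,\xi_i(|b|),\qquad W_n:=\sum_{i\leq n}w_i,\qquad W:=c\,(1\wedge2|b|/\eta).
\]
These functions lie in $D(E)$ and vanish outside $\{a=c\}$. Moreover $W_n\leq W$ and $w_iy=0$.

For $x\in\{0,y\}$ set $r_i(x):=N_a(x)-N_a(x-w_i)$, which is non-negative by~\eqref{eq:NMonotone}. By submodularity and induction on $n$,
\[
\sum_{i\leq n}\big(E(f)-E(f-w_i)\big)\leq E(f)-E(f-W_n),\qquad f\in D(E).
\]
For $f=x$ equality holds, by weak locality. Subtract this equality from the inequality for $f=a+x$, and use~\eqref{eq:NMonotone}. We obtain
\[
\sum_{i\leq n}r_i(x)\leq N_a(x)-N_a(x-W_n)\leq N_a(x)-N_a(x-W).
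\]
The right-hand side does not depend on $n$, so $r_i(x)\to0$.

Since $E(y-w_i)=E(y)+E(-w_i)$, we have $r_i(y)-r_i(0)=N_a(y)-N_{a-w_i}(y)$. Now let
\[
e_i:=(a-w_i)\one_{\{|b|>t_i\}}=c\,\big(1-\xi_i(|b|)\big)\one_{\{|b|>t_i\}} .
\]
This is a Lipschitz function of $b$, so it lies in $D(E)$, and it does not depend on $a$. The function $a-w_i-e_i\in D(E)$ has zero product with $e_i$ and with $e_i+y$. Weak locality thus gives $N_{a-w_i}(y)=N_{e_i}(y)$. Therefore $N_a(y)=\lim_iN_{e_i}(y)$, which does not depend on $a$.
\end{proof}

Let $P$ be the set of bounded non-negative functions in $D(E)$.

\begin{lemma}[Energy lost by folding]\label{l:Monotone}
For every $c>0$, the map $f\mapsto E(f)-E(\tau_{2c}\circ f)$ is non-decreasing on $P$.
\end{lemma}

\begin{proof}
Set $K^\pm(f):=\pm N_{f\wedge c}\big(\pm(f-c)_+\big)$. Let $f\leq f'$, and put $b:=(f-c)_+$, $b':=(f'-c)_+$, and $a':=f'\wedge c$. By Lemma~\ref{l:Plateau}, and by~\eqref{eq:NMonotone} with $w=b'-b$,
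\[
K^\pm(f)=\pm N_{a'}(\pm b)\leq\pm N_{a'}(\pm b')=K^\pm(f').
\]
So $K^+$ and $K^-$ are non-decreasing.

For $f\in P$ and $j\geq0$ let $f_j:=(f-jc)_+$, which vanishes for large $j$. By the definition of $K^\pm$ and by evenness,
\begin{align*}
E(f_j)&=E(f_j\wedge c)+E(f_{j+1})+K^+(f_j),\\
E(f_j\wedge c-f_{j+1}\wedge c)&=E(f_j\wedge c)+E(f_{j+1}\wedge c)-K^-(f_j\wedge2c).
\end{align*}
The functions $f_j\wedge c-f_{j+1}\wedge c$ with $j$ even have zero pairwise products, and their sum is $\tau_{2c}\circ f$. Summing the first identity over all $j$ and the second one over even $j$, we find
\[
E(f)-E(\tau_{2c}\circ f)=\sum_{j}K^+(f_j)+\sum_{j\text{ even}}K^-(f_j\wedge2c).
\]
Each summand is non-decreasing in $f$.
\end{proof}

\subsection{Equality in the lattice inequality}
The last step selects one of many disjoint strips, as in De Giorgi's averaging argument.

\begin{proof}[Proof of Theorem~\ref{t:Weak}, $(i)\implies(ii)$]
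Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and define
\[
R(f):=\lim_{n\to\mathcal U}\big(E(f)-E(\tau_{1/n}\circ f)\big)\in[0,E(f)],\qquad f\in P .
\]
By Lemma~\ref{l:Monotone}, $R$ is non-decreasing. By weak locality, $R(f+f')=R(f)+R(f')$ if $ff'=0$. By Corollary~\ref{c:Waves}, if $u,v\in P$ are separated by a cut-off in $\sD$, then
\begin{equation}\label{eq:RDefect}
R(u)+R(v)-R(u\wedge v)-R(u\vee v)=\df(u,v)\geq0 .
\end{equation}

\paragraph{Step 1: reductions}
For $u,v\in D(E)$, weak locality and evenness give $\df(u,v)=\df(u_+,v_+)+\df(u_-,v_-)$. By truncation and Lemma~\ref{l:Continuity}, it thus suffices to treat $u,v\in P$. The approximations in Lemma~\ref{l:Separation} lie between $u\wedge v$ and $u\vee v$, hence in $P$. We may therefore assume that, for some $g\in D(E)$ and $\eta>0$,
\[
u\leq v\ \text{ on }\{g<\eta\},\qquad u\geq v\ \text{ on }\{g>-\eta\}.
\]
In particular,~\eqref{eq:RDefect} holds for $(u,v)$. Fix a positive constant $M\geq u\vee v$.

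\paragraph{Step 2: cutting along a strip}
Let $r>0$ and $[t-3r,t+3r]\subset(-\eta,\eta)$, and set $\rho:=|g-t|/r$. For $f\in\{u,v,u\wedge v,u\vee v\}$, define elements of $P$ by
\[
f^\flat:=f\wedge M\rho,\qquad f^\sharp:=f\wedge M(3-\rho)_+ .
\]
The four functions $f$ agree on $\{|g|<\eta\}$, so $f^\sharp=u^\sharp$. The pair $(f^\flat,f^\sharp)$ is separated by the cut-off $1\wedge(2-\rho)_+\in\sD$, and $f^\flat\vee f^\sharp=f$. By monotonicity of $R$ and by~\eqref{eq:RDefect},
\begin{equation}\label{eq:Strip}
0\leq R(f)-R(f^\flat)\leq R(u^\sharp).
\end{equation}
Furthermore, $f^\flat$ is the sum of $f\wedge\frac Mr(t-g)_+$ and $f\wedge\frac Mr(g-t)_+$, which lie in $P$ and have zero product. The pair $(u\wedge v,u\vee v)$ equals $(u,v)$ on $\{g<t\}$ and $(v,u)$ on $\{g>t\}$. By additivity of $R$,
\[
R(u^\flat)+R(v^\flat)=R\big((u\wedge v)^\flat\big)+R\big((u\vee v)^\flat\big).
\]
Together with~\eqref{eq:RDefect} and~\eqref{eq:Strip}, this shows that $\df(u,v)\leq2R(u^\sharp)$.

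\paragraph{Conclusion}
Apply Step~2 to $n$ disjoint intervals in $(-\eta,\eta)$. The corresponding functions $u^\sharp_1,\dots,u^\sharp_n$ have zero pairwise products, and their sum is at most $u$. Hence $n\,\df(u,v)\leq2R(u)$ for every $n$, and $\df(u,v)=0$.
\end{proof}

\begin{example}[On the necessity of a linear domain]\label{e:Huber}
Let $\varrho(r):=\frac12r^2$ for $|r|\leq1$ and $\varrho(r):=|r|-\frac12$ otherwise. By~\cite[Ex.~5.9]{BDS}, $u\mapsto\frac12(u_1-u_2)^2+\varrho(u_1+u_2)$ is an even Dirichlet functional on $\R^2$. So is its restriction $E$ to $\{|u_1-u_2|\leq\frac12\}$. The sum of two non-zero elements of $D(E)$ with zero product lies in $[-\frac12,\frac12]^2$, and $E(u)=u_1^2+u_2^2$ on the part of $D(E)$ in this square. Thus $E$ is weakly local. However, $\df_0\big((\frac32,1),(1,\frac32)\big)=\frac14$.
\end{example}

\begin{example}[On the necessity of Markovianity]\label{e:Min}
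On $L^2(0,1)$ let
\[
E(u):=\|u\|_{H^1}^2-\tfrac14\min_{x\in[0,1]}u(x)^2,\qquad D(E):=H^1(0,1).
\]
Since $u(x)^2\leq2\|u\|_{H^1}^2$, this is a supremum of coercive continuous quadratic forms on $H^1$. Hence it is convex and lower semicontinuous on $L^2$. We have $\min u^2=(\min u)_+^2+(\min(-u))_+^2$, and both summands are supermodular. So~\eqref{eq:Markov} holds for $\alpha=0$.

If $u,v\in H^1$ are non-zero and $uv=0$, then each of $u$, $v$, and $u+v$ has a zero, by connectedness. Thus $E$ is weakly local, even, and linearly defined. Nevertheless $\df_0(x,1-x)=\frac1{16}$.
\end{example}

\end{document}
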